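\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\PP}{\mathbf P}
\renewcommand{\AA}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title[Ellipticity of affine space fibrations]{Algebraic ellipticity of affine space fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R25; Secondary 14R20, 14M20, 32Q56}
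\keywords{Algebraic Gromov ellipticity; affine surface; affine space fibration; multiple fiber; algebraic spray}
\begin{document}

\begin{abstract}
We prove that a smooth complex affine surface with a nontrivial additive group action, or with torsion Picard group, is algebraically Gromov elliptic if and only if it is dominated by an affine space. In particular, the algebraically elliptic $\mathbf Q$-homology planes are the affine plane and the affine pseudo-planes. The same criterion holds in every dimension for smooth affine varieties fibered in affine spaces over an affine curve, provided that the degenerate fibers have smooth support.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. An algebraic spray on a smooth variety $X$ is a morphism from the total space of a vector bundle on $X$ to $X$ that restricts to the identity on the zero section. One calls $X$ algebraically (Gromov) elliptic if it has a spray whose restriction to each fiber is a submersion at the origin. Such a variety is \emph{dominated by an affine space}, that is, it admits a dominant morphism $\AA^M\to X$.

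Gromov asked whether every smooth complete unirational variety is algebraically elliptic, see \cite[3.5.E$''$]{Gro} and \cite[Question 4.1]{Zai}. For surfaces the answer is positive, since smooth complete rational surfaces are covered by affine planes. Banecki \cite{Ban} proved ellipticity for smooth projective rational varieties of any dimension.

The corresponding problem for affine varieties is to decide when domination by an affine space implies ellipticity. The standard sufficient conditions are flexibility \cite{AFKKZ} and local stable flexibility \cite{KKT}; the latter applies, for instance, to the Danielewski surfaces $x^ky=z^2-1$, see \cite[\S2]{Zai}. In the holomorphic category, the Oka property descends along surjective maps \cite[Theorem 4.3]{ADGWX}, but this does not produce algebraic sprays. We solve the problem for affine surfaces with a $\Ga$-action, for affine surfaces with torsion Picard group, and for a class of fibrations in all dimensions.

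By an $\AA^n$-fibration, $n\ge1$, we mean a surjective morphism $f:X\to C$ onto a smooth curve whose generic fiber is isomorphic to $\AA^n$ over $\CC(C)$. For $a\in C$, let $m(a)$ be the \emph{least} multiplicity of a component of the divisor $f^*(a)$. We call this fiber \emph{multiple} if $m(a)>1$. A fiber that is not multiple may still have any number of nonreduced components.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth affine variety with an $\AA^n$-fibration $f:X\to C$ all of whose fibers have smooth support.
\begin{enumerate}
\item[\textup{(a)}] If $C$ is affine, the following conditions are equivalent:
\begin{itemize}
\item $X$ is algebraically elliptic;
\item $X$ is dominated by an affine space;
\item $C\simeq\AA^1$, and $f$ has at most one multiple fiber.
\end{itemize}
\item[\textup{(b)}] If $C\simeq\PP^1$ and $f$ has at most two multiple fibers, then $X$ is algebraically elliptic.
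\end{enumerate}
\end{theorem}

For surfaces the smoothness of the supports is automatic, and we obtain the following classification.

\begin{theorem}\label{thm:surfaces}
Let $X$ be a smooth affine surface that has a nontrivial $\Ga$-action or a torsion Picard group. Then $X$ is algebraically elliptic if and only if it is dominated by an affine space, and if and only if it has an $\AA^1$-fibration over $\AA^1$ with at most one multiple fiber.
\end{theorem}

Smooth $\QQ$-homology planes have finite Picard groups \cite[Chapter 3]{Miy}. Hence the algebraically elliptic ones are exactly $\AA^2$ and the affine pseudo-planes, that is, the $\QQ$-homology planes having an $\AA^1$-fibration over $\AA^1$ with exactly one multiple fiber, cf.~\cite{MM}.

For arbitrary smooth affine surfaces our results decide ellipticity except in one case, which we do not settle. It consists of the $\AA^1$-fibrations over $\PP^1$ with exactly three multiple fibers whose multiplicities form a Platonic triple (Proposition~\ref{prop:remaining}). When the Picard group has rank at most one, these surfaces have algebraically elliptic finite \'etale covers (Corollary~\ref{cor:cover}).

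We verify ellipticity point by point. A local rank-one spray at $x\in X$ is a morphism
\[
 \psi:U\times\AA^1\longrightarrow X,\qquad \psi(u,0)=u,
\]
where $U$ is a Zariski neighborhood of $x$. The vector $\partial_t\psi(x,0)$ is called its velocity. If these velocities span $T_xX$ for every $x$, then $X$ is algebraically elliptic \cite[Lemma 2.5]{KZCub}. This criterion combines Gromov's localization lemma with the equivalence of ellipticity and subellipticity \cite{KZ}.

Suppose that $C=\AA^1$, and let $x$ lie on a component $E$ of a fiber. We first construct a formal spray along a divisor that is finite and \'etale over $\Spec\OO_{X,x}$; this divisor records the times at which the orbits cross $E$ (Section~\ref{sec:formal}). We then approximate the coordinates of the formal spray by polynomials in $t$.

The approximation creates new intersections with the degenerate fibers. An orbit can cross a chosen component of multiplicity $m$ if its base coordinate is an $m$th power along the corresponding divisor. Vanishing to order $m$ does not ensure this, because the residue field of that divisor is not algebraically closed. We therefore take the base coordinate in the form $z\,A(t)^m$, where $A$ is a norm from the algebra obtained by adjoining $z^{1/m}$ (Section~\ref{sec:base}). The fiber coordinates are then supplied by the Chinese remainder theorem (Section~\ref{sec:sprays}).

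The relative curve of Section~\ref{sec:formal} and its comparison with the affine line are a simple instance of constructions of Quillen \cite[\S7]{Qui} and Ojanguren--Panin \cite{OP}. Banecki \cite{Ban} used a similar presentation, together with approximation modulo denominators, to construct local retractions; Lemma~\ref{lem:approx} is a variant of his approximation lemma. Changes of variable whose fibers split prescribed field extensions are familiar from the theory of Brauer groups, see \cite{Mes}.

\section{Formal sprays along a fiber component}\label{sec:formal}
In Sections~\ref{sec:formal}--\ref{sec:sprays}, $X$ is a smooth affine variety of dimension $n+1$, and $z:X\to\AA^1$ is an $\AA^n$-fibration whose fibers have smooth support. We assume that every fiber over $\AA^1\setminus\{0\}$ has a reduced component.

Fix $x\in X$ and put $p=z(x)$. Let $E$ be the component of $z^*(p)$ through $x$, let $e$ be its multiplicity, and let $I\subset\OO(X)$ be its ideal. The other components of this fiber are disjoint from $E$. Write $R=\OO_{X,x}$, with maximal ideal $\mm$, and let $\widehat R$ be the $I$-adic completion of $R$. A bar denotes reduction modulo $\mm$.

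A monic polynomial $P\in R[t]$ is called separable if $\bar P\in\CC[t]$ has simple roots. Put
\[
 B_P=\varprojlim_k R[t]/(P^k).
\]
The element $P$ is a nonzerodivisor in $B_P$. By Hensel's lemma, any root of a unit of $B_P$ that exists modulo $P$ lifts to $B_P$. If $P(0)$ generates $IR$, then setting $t=0$ and reducing modulo $\mm$ define, respectively, homomorphisms
\[
 \ev:B_P\longrightarrow\widehat R,\qquad B_P\longrightarrow\CC[[t]].
\]
In that case a homomorphism $\varphi:\OO(X)\to B_P$ determines a formal arc $\bar\varphi:\OO(X)\to\CC[[t]]$.

\begin{lemma}\label{lem:curve}
Let $\ell\subset T_xX$ be a general line, let $\mu\in1+IR$, and let $k\ge1$. There exist a generator $s$ of $IR$, a finite \'etale $R$-algebra $R'$, a $\CC$-algebra homomorphism $\varphi:\OO(X)\to R'[[\sigma]]$, and an $R$-algebra homomorphism $\delta:R'[[\sigma]]\to\widehat R$ with the following properties.
\begin{enumerate}
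\item[\textup{(i)}] $\delta(\sigma)=s$, and $\delta\circ\varphi$ is the natural map.
\item[\textup{(ii)}] $\varphi(z)=p+\lambda\sigma^e$, where $\lambda=(z-p)/s^e\in R^*$.
\item[\textup{(iii)}] At the closed point of $\Spec R'$ determined by $\delta$, the map $\varphi$ specializes to an arc at $x$ whose velocity spans $\ell$.
\item[\textup{(iv)}] There is $\omega\in R'[[\sigma]]$ with $\omega^k=\mu$ and $\delta(\omega)\equiv1\pmod s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $X$ in an affine space, and let $\nu:X\to\AA^n$ be a general linear projection. Then $\nu|_E$ is finite. By Bertini's theorem for hyperplanes through $x$, it is \'etale at every point of
\[
 F=E\cap\nu^{-1}(\nu(x))
\]
other than $x$. It is also \'etale at $x$, since $\nu$ is general. The line $\ker(d\nu)_x$ is a general line in $T_xX$, and we take it as $\ell$. Choose $s\in I$ that generates $I$ at each point of $F$.

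Put $\mathcal C=R\otimes_{\OO(\AA^n)}\OO(X)$, where both structure maps are induced by $\nu$, and put $s_1=1\otimes s$. The algebra
\[
 R_1=\mathcal C/(1\otimes I)\mathcal C=R\otimes_{\OO(\AA^n)}\OO(E)
\]
is finite \'etale over $R$, and its closed points correspond to the points of $F$. The morphism $\nu$ is smooth at these points. Thus, near $\Spec R_1$, the scheme $\Spec\mathcal C$ is a smooth curve over $R$, and $\Spec R_1$ is the Cartier divisor $s_1=0$. Being \'etale over $R$, the algebra $R_1$ lifts to the completion $\widehat{\mathcal C}$ along this divisor. Hence $\widehat{\mathcal C}=R_1[[s_1]]$.

No other component of $z^*(p)$ meets $E$, so
\[
 1\otimes(z-p)=\lambda_1s_1^e,\qquad \lambda_1\in\widehat{\mathcal C}^{\,*}.
\]
The multiplication map $\mathcal C\to R$ induces $\delta:\widehat{\mathcal C}\to\widehat R$, with $\delta(s_1)=s$ and $\delta(\lambda_1)=\lambda$. Consider the finite \'etale $\widehat{\mathcal C}$-algebra
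\[
 \mathcal D=\widehat{\mathcal C}[\theta,\omega]/(\theta^e-\lambda_1/\lambda,\ \omega^k-\mu).
\]
Extend $\delta$ to $\mathcal D$ by sending $\theta$ to $1$ and $\omega$ to the $k$th root of $\mu$ that is congruent to $1$ modulo $s$. Set $\sigma=\theta s_1$ and $R'=\mathcal D/\sigma\mathcal D$. Then $R'$ is finite \'etale over $R$, and $\mathcal D=R'[[\sigma]]$ as before.

The homomorphism $\varphi(g)=1\otimes g$ satisfies (i) and (ii), and (iv) holds by construction. The arc in (iii) lies in the fiber of $\nu$ through $x$, and $s$ vanishes on it to order one. Its velocity therefore spans $\ell$.
\end{proof}

We now identify $R'[[\sigma]]$ with a completion of $R[t]$ in such a way that $\sigma$ becomes a polynomial and $\delta$ becomes evaluation at $t=0$.

\begin{lemma}\label{lem:line}
In the situation of Lemma~\ref{lem:curve}, let $d$ be the rank of $R'$, and let $c_2,\dots,c_d\in\CC^*$ be distinct. There is a separable monic $P\in R[t]$ such that $\rho=s/P(0)$ is a unit of $R$ and
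\begin{equation}\label{eq:reduction}
 \bar\rho\,\bar P=-t\prod_{j=2}^d(1-t/c_j).
\end{equation}
Moreover, there is an $R$-algebra isomorphism $B_P\simeq R'[[\sigma]]$ under which $\sigma=\rho P$ and $\delta=\ev$.
\end{lemma}
\begin{proof}
The map $\delta$ gives a section of the finite \'etale algebra $R'/s^2R'$ over $R/s^2R$. Hence
\[
 R'/s^2R'=R/s^2R\times R_2,\qquad R_2/\mm R_2=\CC^{d-1}.
\]
Choose $\tau\in R'$ whose first component is $s$ and whose second component reduces to $(c_2,\dots,c_d)$. Let $P$ be its characteristic polynomial. Then
\[
 P\equiv(t-s)P_2\pmod{s^2},\qquad \bar P_2=\prod_{j=2}^d(t-c_j).
\]
It follows that $P$ is separable, that $\rho$ is a unit, and that \eqref{eq:reduction} holds. The map $R[t]/(P)\to R'$, $t\mapsto\tau$, is a map of free modules of rank $d$ that is bijective modulo $\mm$. It is thus an isomorphism.

Since $P'(\tau)$ is a unit, Hensel's lemma gives $t'\in R'[[\sigma]]$ with
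\[
 t'\equiv\tau\pmod\sigma,\qquad \rho P(t')=\sigma.
\]
The substitution $t\mapsto t'$ defines a homomorphism $B_P\to R'[[\sigma]]$. It is bijective on the associated graded rings, and hence bijective.

Finally, $\delta(t')\in s\widehat R$ and $P(\delta(t'))=s/\rho=P(0)$. As $P'(0)$ is a unit, $P(\delta(t'))-P(0)$ is a unit multiple of $\delta(t')$. Therefore $\delta(t')=0$, and $\delta=\ev$ by continuity.
\end{proof}

\section{Polynomial maps to the base}\label{sec:base}
Choose a finite set $\Sigma\subset\AA^1$, containing $0$ and $p$, outside of which the fibration is trivial. Put $\Delta(z)=\prod_{a\in\Sigma}(z-a)$. After multiplying the fiber coordinates by a power of $\Delta(z)$, we have
\begin{equation}\label{eq:cylinder}
 \OO(X)[\Delta(z)^{-1}]=\CC[z,y_1,\dots,y_n][\Delta(z)^{-1}],
 \qquad y_j\in\OO(X).
\end{equation}
Let $e_0$ be the largest multiplicity of a component of a fiber.

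If a component over $a\in\Sigma$ has multiplicity $e'$, a suitably parametrized formal curve transverse to it gives a homomorphism
\begin{equation}\label{eq:arc}
 \OO(X)\longrightarrow\CC[[\xi]],\qquad z\longmapsto a+\xi^{e'}.
\end{equation}
These fixed arcs will be used at all the additional intersections with the fibers over $\Sigma$.

\begin{proposition}\label{prop:base}
Let $\ell\subset T_xX$ be a general line, and let $N>e_0$. There exist $Z\in R[t]$, monic polynomials $P_1,\dots,P_r\in R[t]$ with separable product, integers $1\le e_i\le e_0$, and homomorphisms $\varphi_i:\OO(X)\to B_{P_i}$ such that the following hold.
\begin{enumerate}
\item[\textup{(a)}] $Z(0)=z$, and $\Delta(Z)\in R^*\cdot\prod_iP_i^{e_i}$.
\item[\textup{(b)}] $Z\equiv\varphi_i(z)\pmod{P_i^N}$ for every $i$.
\item[\textup{(c)}] $P_1(0)$ generates $IR$, the composite $\ev\circ\varphi_1$ is the natural map, and the velocity of $\bar\varphi_1$ spans $\ell$.
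\end{enumerate}
\end{proposition}
\begin{proof}
In both cases below, $P_1=P$ and $\varphi_1=\varphi$ are supplied by Lemmas~\ref{lem:curve} and~\ref{lem:line}. Thus (c) holds, and
\begin{equation}\label{eq:phi}
 \varphi(z)=p+\lambda\rho^eP^e.
\end{equation}

\emph{Case $p=0$.} Take $\mu=1$ and $k=1$, and put $Z=\lambda\rho^eP^e$. Then $Z(0)=z$, and the leading coefficient of $Z$ is a unit. By \eqref{eq:reduction}, multiplying all $c_j$ by $\kappa\in\CC^*$ replaces $\bar Z(t)$ by $\kappa^e\bar Z(t/\kappa)$. We may therefore assume that no point of $\Sigma\setminus\{0\}$ is a critical value of $\bar Z$.

For each $a\in\Sigma\setminus\{0\}$, add to the list of the $P_i$ the monic polynomial proportional to $Z-a$, with $e_i=1$. The product of all the $P_i$ is separable. Define $\varphi_i$ by substituting $\xi=Z-a$ in the arc \eqref{eq:arc} of a reduced component over $a$. Then (a) and (b) hold.

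\emph{Case $p\ne0$.} Now $z$ is a unit of $R$. Choose a component $E_0$ of $z^*(0)$, and let $m$ be its multiplicity. Take $\mu=z/p$ and $k=m^2$ in Lemma~\ref{lem:curve}. By \eqref{eq:phi}, the binomial series defines a unit
\[
 \alpha=\omega^{-1}\bigl(\varphi(z)/p\bigr)^{1/m^2}\in B_P,
 \qquad z\,\alpha^{m^2}=\varphi(z).
\]
Both $\omega$ and the binomial series evaluate to the unique $m^2$th root of $z/p$ in $1+s\widehat R$. Hence $\ev(\alpha)=1$. Choose $u\in R[t]$ with $u\equiv\alpha\pmod{P^N}$. Then $u(0)-1$ is divisible by $P(0)^N$. Subtracting an $R$-multiple of $P^N$, we arrange that $u(0)=1$.

Let $S=R[\zeta]/(\zeta^m-z)$. This is a finite \'etale $R$-algebra with $S/\mm S=\CC^m$. Fix $L>\deg u$. For $\gamma\in S$, define
\begin{equation}\label{eq:norm}
 w=u+tP^N(t^L+\gamma),\qquad
 A=\operatorname{Norm}_{S[t]/R[t]}(w),\qquad Z=zA^m.
\end{equation}
The polynomials $w$ and $A$ are monic, and $A\equiv u^m\pmod{tP^N}$. Consequently,
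\[
 Z(0)=z,\qquad Z\equiv\varphi(z)\pmod{P^N}.
\]
Since $N>e$, equation \eqref{eq:phi} gives $Z-p=zP^eQ$, where $Q$ is monic and $\bar Q$ is coprime to $\bar P$.

We claim that $\gamma$ can be chosen so that the polynomials
\begin{equation}\label{eq:list}
 P,\qquad Q,\qquad A,\qquad (Z-a)/z\quad(a\in\Sigma\setminus\{0,p\})
\end{equation}
have separable product. We use the following fact. If $g,h\in\CC[t]$ and $h\ne0$, then for general $c\in\CC$ the roots of $g+ch$ outside the zero set of $h$ are simple and avoid any prescribed finite set. Indeed, it suffices that $-c$ be neither a critical value of $g/h$ nor a value of $g/h$ on that set.

Let $(\gamma_1,\dots,\gamma_m)\in\CC^m$ be the reduction of $\gamma$; it can be prescribed arbitrarily. Then
\[
 \bar A=w_1\cdots w_m,\qquad w_j=\bar u+t\bar P^N(t^L+\gamma_j).
\]
The polynomials $t\bar P^N$ and $\bar P$ have the same zeros, and $\bar u$ vanishes at none of them because $\alpha$ is a unit. Choose $\gamma_2,\dots,\gamma_m$ successively so that $w_2\cdots w_m$ has simple roots. For general $\gamma_1$, the polynomial $\bar A$ then has simple roots as well.

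We can write $\bar A=g+\gamma_1h$, where $h=t\bar P^Nw_2\cdots w_m$ and $g$ does not depend on $\gamma_1$. There are finitely many $v\in\CC^*$ with $pv^m\in\Sigma$. For general $\gamma_1$, each of the corresponding polynomials $\bar A-v$ has only simple roots outside the zeros of $h$. It does not vanish at a zero of $w_2\cdots w_m$. Thus, for $a\in\Sigma\setminus\{0\}$, the polynomial
\[
 \bar Z-a=p\prod_{pv^m=a}(\bar A-v)
\]
has only simple roots outside the zeros of $\bar P$. At the zeros of $\bar P$ we have $\bar Z=p$. Hence every polynomial in \eqref{eq:list} is separable. Their reductions are pairwise coprime: this is known for $\bar P$ and $\bar Q$, and for any other pair $\bar Z$ takes different values at their roots. The claim follows.

Take \eqref{eq:list} as the list of the $P_i$, with respective exponents $e,1,m,1$. Then (a) holds. For $Q$ and for $(Z-a)/z$, define $\varphi_i$ by substituting $\xi=Z-p$, respectively $\xi=Z-a$, in the arc of a reduced component over $p$, respectively over $a$.

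It remains to define $\varphi_i$ for $A$. Since $w$ divides its norm, there is a homomorphism
\[
 R[t]/(A)\longrightarrow S[t]/(w).
\]
Both sides are free $R$-modules of rank $m\deg w$. Modulo $\mm$, this is the map $\CC[t]/(w_1\cdots w_m)\to\prod_j\CC[t]/(w_j)$, which is bijective. The homomorphism is therefore an isomorphism. In particular, $z$ has an $m$th root modulo $A$, and hence an $m$th root $\widetilde\zeta\in B_A$. Substitute $\xi=\widetilde\zeta A$ in the arc \eqref{eq:arc} of $E_0$. The resulting homomorphism sends $z\in\OO(X)$ to $(\widetilde\zeta A)^m=Z$, as required in (b).
\end{proof}

\section{Sprays on the total space}\label{sec:sprays}
Write $y=(y_1,\dots,y_n)$. Choose generators $g_1,\dots,g_q$ of $\OO(X)$. By \eqref{eq:cylinder}, there are an integer $K\ge1$ and polynomials $G_j$ such that
\[
 g_j=G_j(z,y)/\Delta(z)^K.
\]
Set $N=Ke_0+2$.

\begin{lemma}\label{lem:approx}
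Let $P\in R[t]$ be monic, and let $\varphi:\OO(X)\to B_P$ be a homomorphism. Suppose that $Z\in B_P$ and $Y\in B_P^n$ satisfy
\[
 Z\equiv\varphi(z),\qquad Y\equiv\varphi(y)\pmod{P^N},
\]
and that $\Delta(Z)\in P^{e'}B_P^*$ for some $e'\le e_0$. Then the homomorphism $\OO(X)\to B_P[P^{-1}]$ given by $(z,y)\mapsto(Z,Y)$ takes values in $B_P$ and is congruent to $\varphi$ modulo $P^2$.
\end{lemma}
\begin{proof}
Modulo $P^N$ we have
\[
 G_j(Z,Y)\equiv\varphi\bigl(G_j(z,y)\bigr)
 =\Delta(\varphi(z))^K\varphi(g_j)\equiv\Delta(Z)^K\varphi(g_j).
\]
Divide by $\Delta(Z)^K$ and use $N-Ke'\ge2$.
\end{proof}

\begin{proposition}\label{prop:spray}
The velocities of the local rank-one sprays at $x$ span $T_xX$.
\end{proposition}
\begin{proof}
Let $\ell\subset T_xX$ be a general line, and apply Proposition~\ref{prop:base}. The $P_i$ are monic with pairwise coprime reductions, so they are pairwise comaximal in $R[t]$. By the Chinese remainder theorem, there is $Y_0\in R[t]^n$ with
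\[
 Y_0\equiv\varphi_i(y)\pmod{P_i^N}\qquad(1\le i\le r).
\]
Put $\Pi=\prod_iP_i^N$. Since $\bar P_1(0)=0$, the elements $P_i(0)$, $i>1$, are units. Thus $\Pi(0)$ generates $I^NR$. Evaluating the congruence for $i=1$ at $t=0$ gives $Y_0(0)\equiv y\pmod{I^NR}$. The vector
\[
 Y=Y_0+\frac{y-Y_0(0)}{\Pi(0)}\,\Pi
\]
therefore lies in $R[t]^n$. It satisfies the same congruences as $Y_0$, and $Y(0)=y$.

By \eqref{eq:cylinder} and Proposition~\ref{prop:base}(a), the substitution $(z,y)\mapsto(Z,Y)$ defines a homomorphism
\[
 \psi^*:\OO(X)\longrightarrow R[t][\Pi^{-1}].
\]
Write $\psi^*(g)=H/\Pi^c$ with $H\in R[t]$. By Lemma~\ref{lem:approx}, the image of this fraction in $B_{P_i}[P_i^{-1}]$ lies in $B_{P_i}$. Hence $P_i^{Nc}$ divides $H$ for each $i$, and so does $\Pi^c$. Thus $\psi^*$ takes values in $R[t]$.

At $t=0$, the map $\psi^*$ sends $z$ to $z$ and $y$ to $y$. By \eqref{eq:cylinder}, it is then the natural map $\OO(X)\to R$. The finitely many coefficients of the polynomials $\psi^*(g_j)$ are regular on a neighborhood $U$ of $x$. We obtain a local rank-one spray
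\[
 \psi:U\times\AA^1\longrightarrow X.
\]
By Lemma~\ref{lem:approx}, $\psi^*\equiv\varphi_1\pmod{P_1^2}$. The curve $\psi(x,\cdot)$ therefore agrees with $\bar\varphi_1$ modulo $t^2$, and its velocity spans $\ell$. General lines span $T_xX$, which proves the assertion.
\end{proof}

\section{The classification}
The necessary condition is the usual consequence of the Riemann--Hurwitz formula. For $C\subset\PP^1$, we put $m(a)=\infty$ when $a\notin C$.

\begin{lemma}\label{lem:RH}
Let $f:X\to C$ be an $\AA^n$-fibration of a smooth variety dominated by an affine space. Then $C$ is $\AA^1$ or $\PP^1$, and
\begin{equation}\label{eq:RH}
 \sum_{a\in\PP^1}\Bigl(1-\frac1{m(a)}\Bigr)<2.
\end{equation}
\end{lemma}
\begin{proof}
Restricting a dominant morphism to a general line, we find a morphism $\AA^1\to X$ whose composite with $f$ is nonconstant. Hence $C$ is $\AA^1$ or $\PP^1$. Let $h:\PP^1\to\PP^1$ be the extension of the composite, and let $d$ be its degree. Every point of $h^{-1}(a)\cap\AA^1$ has multiplicity at least $m(a)$. Thus $h^{-1}(a)$ has at most $d/m(a)$ points other than $\infty$. The Riemann--Hurwitz formula gives
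\[
 2d-2\ge d\sum_{a\in\PP^1}\Bigl(1-\frac1{m(a)}\Bigr)-1,
\]
which implies \eqref{eq:RH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) An algebraically elliptic variety is dominated by an affine space. If $X$ is so dominated, Lemma~\ref{lem:RH} gives $C\simeq\AA^1$. In \eqref{eq:RH}, the point at infinity contributes $1$ and each multiple fiber contributes at least $1/2$. Hence there is at most one multiple fiber.

Conversely, suppose that $C=\AA^1$ and that there is at most one multiple fiber. After a translation, all fibers over $\AA^1\setminus\{0\}$ have reduced components. Proposition~\ref{prop:spray} applies at every point of $X$, so $X$ is algebraically elliptic by the criterion recalled in the introduction.

(b) We may assume that the multiple fibers lie over $\{0,\infty\}$. The preimages of $\PP^1\setminus\{\infty\}$ and $\PP^1\setminus\{0\}$ are affine and cover $X$. Each is fibered over $\AA^1$ with at most one multiple fiber. Proposition~\ref{prop:spray} again provides the required local sprays at every point.
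\end{proof}

We recall three facts about a smooth affine surface $X$; see \cite[Chapter 3, \S1]{Miy}.
\begin{enumerate}
\item[(1)] If the logarithmic Kodaira dimension of $X$ is $-\infty$, then $X$ has an $\AA^1$-fibration. This is the theorem of Miyanishi--Sugie and Fujita.
\item[(2)] If $X$ has a nontrivial $\Ga$-action, then it has an $\AA^1$-fibration over an affine curve.
\item[(3)] The support of each fiber of an $\AA^1$-fibration on $X$ is a disjoint union of affine lines.
\end{enumerate}

Let $f:X\to C$ be such a fibration, where $C$ is $\AA^1$ or $\PP^1$. Its generic fiber is factorial and has group of units $\CC(C)^*$. Hence $\Pic X$ is the group of divisors supported in fibers modulo the pullbacks of principal divisors on $C$. If $f^{-1}(a)$ has $r_a$ components, we obtain
\begin{equation}\label{eq:picard}
 \rk\Pic X=\rk\Pic C+\sum_{a\in C}(r_a-1).
\end{equation}

\begin{proposition}\label{prop:remaining}
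A smooth affine surface dominated by an affine space has an $\AA^1$-fibration over $\AA^1$ or $\PP^1$. It is algebraically elliptic, except possibly when the base is $\PP^1$ and there are exactly three multiple fibers, with multiplicities
\[
 (2,2,m),\qquad(2,3,3),\qquad(2,3,4),\qquad\text{or}\qquad(2,3,5).
\]
\end{proposition}
\begin{proof}
The restriction of a dominant morphism $\AA^M\to X$ to a general plane is dominant. Hence $X$ has logarithmic Kodaira dimension $-\infty$, and fact (1) gives an $\AA^1$-fibration. Its base is $\AA^1$ or $\PP^1$ by Lemma~\ref{lem:RH}. By fact (3), Theorem~\ref{thm:main} proves ellipticity unless the base is $\PP^1$ and there are at least three multiple fibers. In that case \eqref{eq:RH} leaves only the listed triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Suppose that $X$ is dominated by an affine space. If $X$ has a nontrivial $\Ga$-action, it has an $\AA^1$-fibration over an affine curve by fact (2). If $\Pic X$ is torsion, the base of the fibration in Proposition~\ref{prop:remaining} is $\AA^1$ by \eqref{eq:picard}. In either case, fact (3) and Theorem~\ref{thm:main}(a) show that the base is $\AA^1$ and that there is at most one multiple fiber. By the same theorem, a surface with such a fibration is algebraically elliptic. Finally, ellipticity implies domination by an affine space.
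\end{proof}

\begin{corollary}\label{cor:cover}
A smooth affine surface $X$ with $\rk\Pic X\le1$ is dominated by an affine space if and only if it has an algebraically elliptic finite \'etale cover.
\end{corollary}
\begin{proof}
A surface with such a cover is dominated by an affine space. For the converse, it suffices to treat the exceptional case of Proposition~\ref{prop:remaining}. By \eqref{eq:picard}, all fibers are then irreducible. Let $\PP^1\to\PP^1$ be the quotient by a dihedral or polyhedral group, branched at the three points under the multiple fibers, with their multiplicities as ramification indices. Let $X'$ be the normalization of the pullback of $X$.

Near a point of a fiber of multiplicity $m$, a local coordinate on the base has the form $\lambda s^m$, where $\lambda$ is a unit and $s$ defines the reduced fiber. In the analytic topology, $X'$ is thus obtained locally by extracting an $m$th root of $\lambda$. It follows that $X'\to X$ is finite \'etale and that the induced $\AA^1$-fibration $X'\to\PP^1$ has reduced fibers. The smooth affine surface $X'$ is algebraically elliptic by Theorem~\ref{thm:main}(b).
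\end{proof}

\end{document}
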